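# A short proof of the Kontsevich–Zorich–Boissy classification of Rauzy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the classification of Rauzy classes and extended Rauzy classes, including all small sizes and all non-primitive classes. A standard permutation is viewed as a pair of cycles $(\alpha,\beta)$, and both cycles are multiplied by 3-cycles while $\beta\alpha^{-1}$ stays fixed. An extremal argument shows that, outside the hyperelliptic case, one value of $\alpha$ can be prescribed. An induction on the number of letters then leaves at most two classes. The proof uses no geometry and no computer search.

## 1. Introduction

### 1.1 Definitions

Capital letters denote words, possibly empty. We write $(W)$ for the cycle that sends each letter of $W$ to the next one and the last to the first. Products are composed from right to left. To *erase* an element from a bijection is to remove it from the cycle notation.

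A *permutation* of size $n\ge2$ is a pair $\sigma=(u,v)$ of orderings of an $n$-letter alphabet, up to renaming the letters. The words $u$ and $v$ are its top and bottom *rows*. It is *irreducible* if for no $0<k<n$ do the first $k$ letters of the two rows form the same set.

A *move* cyclically rotates the part of one row that follows the last letter of the other row. Moves are the powers of the elementary move
$$(\cdots z,\ \cdots zXy)\longmapsto(\cdots z,\ \cdots zyX)\tag{1}$$
and of its analogue with the rows exchanged. The orbits of irreducible permutations are the *Rauzy classes*. The *mirror* of $\sigma$ is obtained by reversing both rows. Allowing also the mirror images of the moves gives the *extended Rauzy classes*.

We attach three invariants to an irreducible $\sigma$.

**Cycles.** Let $\infty$ be a new symbol and put $\Gamma=(\infty\,v)(\infty\,u)^{-1}$. The *weight* of a cycle of $\Gamma$ is its number of elements other than $\infty$ and $u_1$. Weights are positive, because $\Gamma(u_1)=v_1\neq u_1$ and $\Gamma(\infty)\ne\infty$. The *rank* $r$ is the weight of the cycle containing $u_1$, and $\lambda$ is the multiset of the other weights. Thus $\lambda'=\lambda\cup\{r\}$ is a partition of $n-1$. The *type* $\mu$ is $\lambda'$ with its parts 1 removed.

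**Sign.** Two letters are *inverted* if they occur in opposite orders in the two rows. Let $\operatorname{inv}(I)$ count the inverted pairs in a set $I$ of letters. The *sign* $s\in\{-1,0,1\}$ is the sign of
$$A(\sigma)=\sum_I(-1)^{|I|+\operatorname{inv}(I)}.$$

**Hyperellipticity.** Call $\sigma$ *hyperelliptic* if one can assign a two-element set $S_x$ to each letter $x$ so that $x,y$ are inverted exactly when $|S_x\cap S_y|=1$.

The *hyperelliptic types* are $\varnothing$, $(k)$ with $k$ odd, and $(k,k)$. The *small types* are $\varnothing$, $(3)$ and $(2,2)$.

### 1.2 The classification

**Theorem 1** (Kontsevich–Zorich, Boissy).

(a) Two irreducible permutations lie in the same Rauzy class if and only if they have the same $(\lambda,r,s)$ and both or neither are hyperelliptic.

(b) Let $(\lambda,r)$ have type $\mu$. If $\mu$ has an odd number of even parts, no class has cycle invariant $(\lambda,r)$. Otherwise there is exactly one hyperelliptic class if $\mu$ is a hyperelliptic type, and none if it is not. The non-hyperelliptic classes are as follows.

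| type $\mu$ | non-hyperelliptic classes |
|---|---|
| $\varnothing,\ (3),\ (2,2)$ | none |
| $(5),\ (3,3)$ | one, of sign $-1$ |
| any other type with all parts odd | two, of signs $-1$ and $+1$ |
| any other type with even parts | one, of sign $0$ |

(c) Both statements hold for extended Rauzy classes, with $\lambda'$ in place of $(\lambda,r)$.

De Mourgues and Sportiello [DS] state the classification in terms of primitive classes. Their $\sigma\in\mathfrak S_n$ is our pair $u=n\cdots21$, $v=\sigma^{-1}(1)\cdots\sigma^{-1}(n)$. Their operators $L,R$ are the elementary moves, $L',R'$ are the mirror moves, and their $\lambda,r,s$ are ours.

Let $\gamma_\sigma$ be $\Gamma$ with $\infty$ erased. A *descent* is a fixed point of $\gamma_\sigma$, so descents correspond to the parts 1 of $\lambda$. There are two kinds. A descent either has the same predecessor in both rows, or follows $v_n$ in $u$ and follows $u_n$ in $v$ (the "special descent" of [DS]). Deleting all descents from both rows gives $\operatorname{prim}(\sigma)$. A permutation is *primitive* if it has no descent, that is, if $\lambda$ has no part 1.

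Let $\mathrm{Id}_n$ and $\mathrm{Id}'_n$ be the classes of the permutations written $[1,2,\dots,n]$ and $[1,n-1,2,\dots,n-2,n]$ in [DS].

**Corollary 2** (the formulation of [DS]).

(a) Two irreducible permutations lie in the same Rauzy class if and only if they have equally many descents and their images under $\operatorname{prim}$ lie in the same Rauzy class.

(b) The primitive hyperelliptic Rauzy classes are $\mathrm{Id}_2$, $\mathrm{Id}_n$ $(n\ge4)$ and $\mathrm{Id}'_n$ $(n\ge5)$. All other primitive classes are determined by $(\lambda,r,s)$. For $n\ge9$, their number for given $(\lambda,r)$ is:

- zero, if $\lambda'$ has an odd number of even parts;
- one, of sign $0$, if it has a positive even number of them;
- two, of signs $\pm1$, if it has none.

For $n\le8$ they are exactly the following, written $(\lambda|r)^s$:
$$\begin{aligned}
n=6:&\quad(\varnothing|5)^-\\
n=7:&\quad(2|4)^0,\ (4|2)^0,\ (3|3)^-,\ (5|1)^-\\
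n=8:&\quad(2,2|3)^0,\ (3,2|2)^0,\ (4,2|1)^0,\ (3,3|1)^-,\ (\varnothing|7)^+,\ (\varnothing|7)^-.
\end{aligned}$$

(c) For extended classes, count every part 1 of $\lambda'$ as a descent, and call a class primitive if it has none. There is one class of type $\varnothing$ in each size. Any other class contains a permutation with $r>1$, and applying $\operatorname{prim}$ to it gives a well-defined primitive extended class. That class and the number of descents determine the original class.

The primitive hyperelliptic extended classes are the $\mathrm{Id}_n$ $(n\ge4)$. All other primitive extended classes are determined by $(\lambda',s)$. For $n\geq 8$ they are counted by the rule in (b). For $n\le7$ they are $(5)^-$, $(2,4)^0$ and $(3,3)^-$.

### 1.3 Earlier proofs, and what is new

Kontsevich and Zorich [KZ] classified extended Rauzy classes by classifying the components of strata of Abelian differentials. Boissy [B1] treated Rauzy classes, also geometrically. Recently Apisa and Aygun [AA] reproved the classification of components, as part of a theorem on $k$-differentials, using the multi-scale compactification.

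We know of three combinatorial proofs.

- Fickenscher [F] reduces standard permutations to block normal forms and connects these by explicit sequences of switch moves.
- De Mourgues and Sportiello [DS] use three surgery operators, a long case analysis of patterns, computer-found sequences of moves, and a direct check of all sizes $n\le8$.
- De Mourgues [D] develops a general labelling method and an algorithmic method for handling the sign.

**What is new here is the proof of connectivity, namely Lemma 3 and Proposition 6.** Lemma 3 lets us choose in advance how the deletion of a letter will change the cycles. We use that freedom to avoid all hyperelliptic types except the small ones. As a result we need no reduction to normal form, no "fusion lemmas" for hyperelliptic classes, and no computation of a monodromy group. Neither the sign nor irreducibility enters the induction. Its base consists of four diagrams on at most four letters. The longest explicit sequence of moves in the paper has four steps.

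The other ingredients are known ideas, and we reprove what we need of them.

- Standard permutations are due to Rauzy [R]. The map $\gamma_\sigma$ is Veech's invariant [V], in the form used in [F]. The sign is the spin parity of [KZ], in the form used in [F, DS].
- Switches through the root and the block-reversing representatives of Section 4 come from [F].
- Transposing blocks of a cycle while keeping a quotient fixed is the basic operation on the plane permutations of Chen and Reidys [CR].
- Working with labels follows [B2, D]. Deleting a letter corresponds to the surgeries of [DS] and to the splits and merges of [AA].
- Our test for hyperellipticity is a line-graph condition from the theory of transvection groups over $\mathbb F_2$; see [S, GHZ].

## 2. Diagrams and switches

A *diagram* on a finite nonempty set $\Omega$ is a pair $D=(\alpha,\beta)$ of cycles of length $|\Omega|$. We read them as cyclic words, the top and bottom rows. The bijection
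$$\gamma=\beta\alpha^{-1}$$
sends the top successor of each letter to its bottom successor. A letter is fixed by $\gamma$ exactly when it has the same predecessor in both rows. Since $\gamma$ is even, it has an even number of cycles of even length. The *type* of $\gamma$, or of $D$, is the list of cycle lengths of $\gamma$ other than 1. We write $D-x$ for the result of deleting $x$ from both rows.

The product $\alpha\cdot(a\,b\,c)$ is a single cycle exactly when $a,b,c$ occur in this cyclic order in $\alpha$. In that case
$$(a\,Yb\,Zc\,X)\cdot(a\,b\,c)=(a\,Zc\,Yb\,X).\tag{2}$$
In words, the segment after $a$, up to and including $b$, moves to just after $c$. Only the successors of $a,b,c$ change.

If $a,b,c$ occur in this cyclic order in both rows, the *switch at* $(a,b,c)$ applies (2) to both rows. It preserves $\gamma$, and it is undone by the switch at $(a,c,b)$. For a fixed even $\gamma\in\operatorname{Sym}(\Omega)$, let $G(\gamma)$ be the graph whose vertices are the diagrams with $\beta\alpha^{-1}=\gamma$ and whose edges are the switches. We write $D\sim D'$ for diagrams in the same component. Diagrams are not identified under renaming.

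A diagram is *symmetric* if $\beta=\alpha^{-1}$. A symmetric diagram admits no switch.

### 2.1 Prescribing one successor

**Lemma 3.** Suppose that $\gamma$ has no fixed point and that $D\in G(\gamma)$ is not symmetric. If $x\notin\{y,\gamma(y)\}$, then $D$ is connected to a diagram with $\alpha(x)=y$.

*Proof.* Suppose not. In any diagram of the component of $D$, put $a=\alpha^{-1}(y)\neq x$ and write
$$\alpha=(a\,T\,x\,U),\qquad\beta=(a\,B\,x\,V).$$
Thus $T$ runs from $y$ up to $x$, and $B$ runs from $\gamma(y)$ up to $x$, with $x$ excluded. Both words are nonempty. Choose a diagram in the component with $|T|+|B|$ maximal.

*Step 1: $T$ and $B$ have no common letter.* If $p$ were one, the switch at $(a,p,x)$ would give $\alpha(x)=y$.

*Step 2: $U$ and $V$ have no common letter.* Suppose $c$ is one. Take any $p$ in $T$. By Step 1, $p$ lies in $V$. If $c$ precedes $p$ in $V$, switch at $(x,c,p)$. Otherwise switch at $(c,a,p)$. In either case a nonempty segment is inserted into $T$ just after $p$. The word $B$ is unchanged, because it contains none of the three letters of the switch. This contradicts maximality.

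Hence $V$ is a rearrangement of $T$, and $U$ is a rearrangement of $B$.

*Step 3: $V$ is $T$ reversed.* Otherwise two consecutive letters $pp'$ of $T$ occur in the same order in $V$, say $V=\cdots pWp'\cdots$. The word $W$ is nonempty, since $\gamma$ does not fix $p'$. Take any $q$ in $B$, hence in $U$, and switch at $(p,p',q)$. Then $T$ loses only $p'$, while $B$ gains $Wp'$. This contradicts maximality.

Exchanging the roles of the rows shows that $U$ is $B$ reversed. So the chosen diagram is symmetric. It is then an isolated vertex and must equal $D$, a contradiction. ∎

### 2.2 Deleting a letter

**Lemma 4.** Let $x\notin\{y,\gamma(y)\}$, and let $\gamma'$ be $\gamma\cdot(x\,y)$ with $x$ erased. If $D,D'\in G(\gamma)$ both satisfy $\alpha(x)=y$, then $D-x$ and $D'-x$ lie in $G(\gamma')$. If moreover $D-x\sim D'-x$, then $D\sim D'$.

*Proof.* Put $y'=\gamma(y)$, so that $\beta(x)=y'$. Regarded as bijections of $\Omega$ fixing $x$, the rows of $D-x$ are $(x\,y)\alpha$ and $(x\,y')\beta$. Their quotient is $(x\,y')\,\gamma\,(x\,y)$, which is $\gamma'$.

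Conversely, left multiplication by the same two transpositions inserts $x$ before $y$ in the top row and before $y'$ in the bottom row. This maps $G(\gamma')$ into $G(\gamma)$. It preserves edges, since switches are right multiplications. ∎

The passage from $\gamma$ to $\gamma'$ changes only the cycles containing $x$ or $y$. By choosing $x$ and $y$ we can do either of the following.

- **Merge** two cycles of lengths $p,q$ into one of length $p+q-1$: take $x$ in one and $y$ in the other.
- **Split** a cycle of length $p$ into cycles of lengths $i$ and $p-1-i$, for any $1\le i\le p-2$: take $y$ in the cycle and $x=\gamma^{i+1}(y)$.

If $x$ is a fixed point, then $\gamma'$ is simply the restriction of $\gamma$.

**Lemma 5.** Let $|\Omega|\ge2$, let $\gamma(x)=x$, and let $D,D'\in G(\gamma)$. If $D-x\sim D'-x$, then $D\sim D'$.

*Proof.* Let $a$ be the common predecessor of $x$ in the rows of $D$. For any third letter $c$, the switch at $(a,x,c)$ moves $x$ to just after $c$ and does not change $D-x$. The same applies to $D'$. So we may assume that $x$ has the same top successor in $D$ and $D'$, and Lemma 4 applies. ∎

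### 2.3 At most two components

Call a diagram *hyperelliptic* if, for some nonempty words $W_i$,
$$\alpha=(W_1W_2\cdots W_k),\qquad\beta=(W_k\cdots W_2W_1).\tag{3}$$
Let $w_i$ be the first letter of $W_i$. Then $\gamma(w_i)=w_{i-2}$, with indices modulo $k$, and $\gamma$ fixes all other letters. So the types of hyperelliptic diagrams are exactly the hyperelliptic types. When $\gamma$ has no fixed point, hyperelliptic means symmetric. If $\gamma(x)=x$ and $D-x$ is hyperelliptic, then so is $D$: put $x$ back into the word containing its predecessor.

*Small types.* If $|\Omega|=1$ there is one diagram. If $\gamma=(1\,2\,3)$ there is also one, with $\alpha=\gamma$. If $\gamma=(1\,2)(3\,4)$, then $\alpha$ is $(1\,3\,2\,4)$ or $(1\,4\,2\,3)$, because $\gamma\alpha$ has no fixed point. Conjugation by either cycle of $\gamma$ exchanges these two diagrams. All four diagrams are symmetric. By adding fixed points, we see that every diagram of small type is hyperelliptic.

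Call a diagram *ordinary* if it is not hyperelliptic or has small type. Each cycle $\rho$ of $\gamma$ commutes with $\gamma$. Conjugating both rows by $\rho$ is therefore an automorphism of $G(\gamma)$, and it preserves the set of ordinary diagrams.

**Proposition 6.**

(i) The ordinary diagrams of $G(\gamma)$ lie in at most two components. They lie in at most one if the type is $\varnothing$, $(3)$, $(5)$ or $(3,3)$.

(ii) If $\rho$ is a cycle of $\gamma$ of even length and $D,D'\in G(\gamma)$ are ordinary, then $D'\sim D$ or $D'\sim\rho D\rho^{-1}$.

*Proof.* We use induction on $|\Omega|$, the case $|\Omega|=1$ being trivial. Deleting a fixed point keeps the type, keeps ordinary diagrams ordinary, and commutes with conjugation by $\rho$. By Lemma 5 we may thus assume that $\gamma$ has no fixed point. The small types were settled above. So assume that the type is not small, in which case "ordinary" means "not symmetric".

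If $\gamma$ has cycles of even length, fix one of them, $\rho$. If there are exactly two, assume for now that $\rho$ is no longer than the other. Choose $x,y$ outside $\rho$ by the first rule that applies.

1. If the type is $(5)$ or $(3,3)$, split the 5 into $1,3$, or split a 3 into $1,1$. Then $\gamma'$ has type $(3)$.
2. If a cycle other than $\rho$ has length $p\ge4$, split it into $2,\,p-3$. Then the type of $\gamma'$ contains a 2.
3. Otherwise all cycles other than $\rho$ have length 2 or 3. There are at least three cycles, since otherwise the type would be $(3)$, $(2,2)$ or $(3,3)$. Merge two cycles other than $\rho$. Either the type of $\gamma'$ has at least three parts, or the change is $(3,3,3)\to(3,5)$ or $(2,2,3)\to(2,4)$.

The only hyperelliptic type containing a 2 is $(2,2)$. So in every case the type of $\gamma'$ is small or is not hyperelliptic. Hence *every* diagram in $G(\gamma')$ is ordinary.

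By Lemma 3, each ordinary diagram in $G(\gamma)$ is connected to one with $\alpha(x)=y$. Lemma 4 and the induction hypothesis for $\gamma'$ now give (i). They also give (ii) for $\rho$. Indeed, $\rho$ is still a cycle of $\gamma'$, and conjugation by $\rho$ preserves the condition $\alpha(x)=y$ and commutes with deleting $x$.

It remains to prove (ii) for the other cycle $\rho'$ when there are exactly two cycles of even length. We may assume that the ordinary diagrams meet two components, which $\rho$ then exchanges. Consider
$$\iota(\alpha,\beta)=(\beta^{-1},\ \beta\alpha^{-1}\beta^{-1}).$$
This maps $G(\gamma)$ to itself, and $\iota^2$ is conjugation by $\gamma$. It preserves edges, because two vertices are adjacent exactly when their top rows, or equivalently their bottom rows, differ by a 3-cycle. Its fixed points are the symmetric diagrams.

So $\iota$ permutes our two components, and conjugation by $\gamma$ preserves each of them. Conjugation by a cycle of odd length has odd order, so it also preserves each. Since $\gamma$ is the product of its cycles and $\rho$ exchanges the components, $\rho'$ exchanges them too. ∎

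## 3. From permutations to diagrams

**Lemma 7.** Moves preserve irreducibility. On irreducible permutations they preserve the first letters of the rows, $\gamma_\sigma$, $(\lambda,r)$, $s$ and hyperellipticity.

Passing to the mirror preserves irreducibility, $\lambda'$, $s$ and hyperellipticity. The rank of the mirror is the weight of the cycle of $\Gamma$ containing $\infty$.

*Proof.* No move changes a first letter. If two proper prefixes of the rows have the same set of letters, no move touches them. Since moves are invertible, they preserve irreducibility.

Exchanging the rows inverts $\Gamma$, so it suffices to treat the move (1), with $X=x_1\cdots x_k$ nonempty. Write $c^+$ for the successor of $c$ in $(\infty\,u)$. The only values of $\Gamma$ that change are these:
$$\text{before: }\ y^+\mapsto\infty\mapsto x_1,\quad x_k^+\mapsto y;\qquad\qquad\text{after: }\ y^+\mapsto x_1,\quad x_k^+\mapsto\infty\mapsto y.$$
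So $\gamma_\sigma$ is unchanged, and hence so is $(\lambda,r)$.

Regard sets of letters as vectors over $\mathbb F_2$. Then $q(I)=|I|+\operatorname{inv}(I)$ is the quadratic form that equals 1 on each letter and whose polar form records the inverted pairs. The move changes the status of exactly the pairs $\{y,x\}$ with $x$ in $X$. These $x$ are exactly the letters other than $y$ that are inverted with $z$. Also $q(y+z)=1$. So the new form is the old one written in the basis where $y+z$ replaces $y$, and $A(\sigma)$ is unchanged.

For the same reason, if sets $S_x$ witness hyperellipticity before the move, then replacing $S_y$ by the two-element set $S_y\triangle S_z$ gives a witness after it. The inverse of the move is a power of it, so the converse holds too.

The mirror is irreducible, since complementary suffixes have the same letters exactly when the prefixes do. It has the same inverted pairs as $\sigma$. With $\alpha=(\infty\,u)$, its version of $\Gamma$ is $\alpha^{-1}\Gamma^{-1}\alpha$. Thus $\alpha$ carries its cycles, as sets, to those of $\Gamma$, and carries its two uncounted elements $u_n,\infty$ to $\infty,u_1$. This proves the remaining claims. ∎

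A permutation is *standard* if it has the form $(aUz,\ zVa)$. Standard permutations are irreducible.

**Lemma 8** (Rauzy). Every Rauzy class contains a standard permutation.

*Proof.* Over the whole class, minimise the position $k$ that the last letter of one row occupies in the other row. Say the last letter $z$ of $u$ is $k$-th in $v$. If $k>1$, irreducibility gives a letter among the first $k-1$ of $u$ that follows $z$ in $v$. A move makes it the last letter of $v$, contradicting minimality. So $v$ begins with $z$, and a move makes $u_1$ the last letter of $v$. ∎

To the standard permutation $(aUz,zVa)$ we attach the diagram $\big((*\,U),(*\,V)\big)$, where $*$ is a new letter called the *root*. Every diagram with a chosen root arises in this way.

**Lemma 9.** Let $\sigma$ be standard, with diagram $D\in G(\gamma)$.

(a) The cycle of $\gamma$ through $*$ has length $r$, and the other cycle lengths form $\lambda$.

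(b) $\sigma$ is hyperelliptic if and only if $D$ is.

(c) If $D\sim D'$, then the standard permutation of $D'$, with the same root, lies in the Rauzy class of $\sigma$.

*Proof.* (a) We have $\Gamma(a)=z$. Also $\Gamma$ sends the first letter of $Uz$, by way of $\infty$, to the first letter of $Va$. Its other values send the successor of a letter in $Uz$ to the successor of that letter in $Va$. So $\gamma$ is obtained from $\gamma_\sigma$ by fusing the consecutive elements $a,z$ into $*$.

(b) Rotate (3) so that $W_1=P*Q$ contains the root. We see that $D$ is hyperelliptic exactly when $U$ and $V$ can be written
$$U=Q\,W_2\cdots W_k\,P,\qquad V=Q\,W_k\cdots W_2\,P.\tag{4}$$
Given (4), take $S_a=\{0,1\}$ and $S_z=\{0,-1\}$. Give the letters of $P$ and $Q$ the set $\{1,-1\}$, and the letters of $W_i$ the set $\{0,i\}$. This shows that $\sigma$ is hyperelliptic.

Conversely, let $\sigma$ be hyperelliptic. The letters $a,z$ are inverted with each other and with all other letters. So we may take $S_a=\{0,1\}$ and $S_z=\{0,-1\}$, and every other set is $\{1,-1\}$ or $\{0,i\}$ with $i\neq\pm1$. In the latter case say that the letter has *colour* $i$. Two letters of $U$ are inverted exactly when both are coloured and their colours differ.

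If at most one colour occurs, then $U=V$ and (4) holds. Suppose at least two colours occur. No inverted pair straddles an uncoloured letter of $U$, so coloured letters on both sides of it would all have one colour. Hence the coloured letters form an interval of $U$. Each colour also forms an interval: if $x,x',x''$ occur in this order and $x'$ is inverted with both others, then $x,x''$ are inverted. Since $U$ and the inverted pairs determine $V$, we obtain (4).

(c) First consider a switch at $(*,b,c)$. Write $U=XbYcZ$ and $V=X'bY'cZ'$. Four moves, acting alternately on the bottom and top rows, realise it:
$$\begin{aligned}
\binom{a\,Xb\,Yc\,Zz}{z\,X'b\,Y'c\,Z'a}
&\to\binom{a\,Xb\,Yc\,Zz}{z\,Y'c\,Z'a\,X'b}
\to\binom{a\,Xb\,Zz\,Yc}{z\,Y'c\,Z'a\,X'b}\\[4pt]
&\to\binom{a\,Xb\,Zz\,Yc}{z\,Y'c\,X'b\,Z'a}
\to\binom{a\,Yc\,Xb\,Zz}{z\,Y'c\,X'b\,Z'a}.
\end{aligned}$$

Now consider a switch at $(b,c,d)$ that avoids the root. In each row, $*$ lies in just one of the arcs from $b$ to $c$, from $c$ to $d$, and from $d$ to $b$. So one of the three arcs avoids $*$ in both rows, say the first. Then $(*,b,c)$ is a switch. We have $(b\,c\,d)=(*\,b\,c)(*\,c\,d)$, and the second factor also acts as a switch, because the resulting rows are single cycles. So our switch is a product of two switches through the root. ∎

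## 4. Representatives

For positive integers $k_1,\dots,k_t$, let $\sigma[k_1,\dots,k_t]$ be the standard permutation in which $U$ is cut into consecutive blocks of these lengths and $V$ is obtained by reversing each block in place. Put
$$F(k)=\sum_j\binom kj(-1)^{\binom j2}=\operatorname{Re}(1+i)^k+\operatorname{Im}(1+i)^k.$$
For $k=1,\dots,5$ its values are $2,2,0,-4,-8$, and $F(k+4)=-4F(k)$.

**Lemma 10.**

(a) The empty sequence has $(\lambda,r)=(\varnothing,1)$. Appending an even entry $k$ changes $(\lambda,r)$ to $(\lambda,\,r+k)$. Appending an odd entry $k=2j+1$ changes it to $(\lambda\cup\{r+j\},\,j+1)$.

(b) $A(\sigma[k_1,\dots,k_t])=-2F(k_1)\cdots F(k_t)$.

(c) $\sigma[k_1,\dots,k_t]$ is hyperelliptic if and only if at most one entry exceeds 1.

*Proof.* (a) Use Lemma 9(a), and call the new letters $1,\dots,k$. For even $k$, the entry $*$ in the cycle notation of $\gamma$ is replaced by the string $k,k-2,\dots,2,*,k-1,k-3,\dots,1$. For odd $k$, it is replaced by $k,k-2,\dots,1$, and a new cycle $(*,k-1,k-3,\dots,2)$ appears.

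(b) Fix a set $J$ of letters of $U$. The terms of $J$ and $J\cup\{a,z\}$ in $A$ cancel. The terms of $J\cup\{a\}$ and $J\cup\{z\}$ both equal $-(-1)^{\operatorname{inv}(J)}$. The sum over $J$ factors over the blocks.

(c) With at most one entry exceeding 1, the form (4) holds. If two entries exceed 1 and the permutation is hyperelliptic, colour it as in Lemma 9(b). All letters of these two blocks are coloured. Each letter of one block has the same colour as each letter of the other, yet colours within a block differ. This is impossible. ∎

## 5. Proof of Theorem 1

By Lemma 7 all the invariants are constant on classes. So (a) follows from (b).

To prove (b), fix $(\lambda,r)$. Fix a bijection $\gamma$ with cycle lengths $\lambda'$, and a root $*$ in a cycle of length $r$. By Lemmas 8 and 9(a), every class with invariant $(\lambda,r)$ is represented, after renaming, by a diagram in $G(\gamma)$. In particular there is no class unless the number of even parts is even, which we now assume. By Lemma 9(c), connected diagrams represent the same class.

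**Hyperelliptic classes.** By Lemma 9(b) and (3), such a class exists exactly when $\mu$ is a hyperelliptic type. For uniqueness, take two hyperelliptic diagrams with invariant $(\lambda,r)$. If $\mu=\varnothing$, both have $\alpha=\beta$, and they differ by a renaming that fixes the root.

Otherwise, deleting their fixed points leaves two symmetric diagrams of the same size. These differ by a renaming, which can be chosen to match any given letter of one with any given letter of the other. The roots are fixed points in both diagrams or in neither. So we can rename the letters to make the reduced diagrams equal and the roots equal. Repeated use of Lemma 5 then connects the two diagrams.

**Non-hyperelliptic classes: upper bounds.** There are none of small type, by §2.3. By Proposition 6(i) there are at most two in general, and at most one for the types $(5)$ and $(3,3)$.

If there is an even part, there are at least two, so some cycle $\rho$ of even length avoids the root. The diagrams $D$ and $\rho D\rho^{-1}$ then give the same permutation. By Proposition 6(ii) there is at most one class.

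**Non-hyperelliptic classes: existence.** Let $h=\sum_{p\in\lambda'}(p-1)/2$. The small types are those with $h\le1$. The types with $h=2$ and all parts odd are $(5)$ and $(3,3)$. Assume $h\ge2$.

List the parts of $\lambda$ with the 1's first, then the other odd parts, then the even parts, and put $r$ at the end. The even parts are now consecutive, and we group them into adjacent pairs. Form a sequence of block lengths as follows.

- For each part $p$, write $\lfloor(p-1)/2\rfloor$ entries equal to 2.
- Between the strings of two consecutive parts, write a 3 if the parts are paired and a 1 otherwise.

By Lemma 10(a) the resulting permutation has invariant $(\lambda,r)$: each 3 supplies the one missing unit to each of its two even parts. Exactly $h$ entries exceed 1, so the permutation is not hyperelliptic. By Lemma 10(b), its sign is $0$ if there are even parts and $-1$ otherwise.

If all parts are odd and $h\ge3$, the sequence contains a consecutive string $2,2$ or $2,1,2$. Replace that string by $4$ or $5$, respectively. By Lemma 10 this keeps $(\lambda,r)$ and changes the sign to $+1$. The result is not hyperelliptic, since $h-1\ge2$ entries still exceed 1. So all the upper bounds are attained, with the stated signs. This proves (b).

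**Extended classes.** Let $E$ be an extended class and $\sigma=(aUz,zVa)$ a standard member. Any cycle of $\gamma_\sigma$ contains a letter $x\neq a$. Its top predecessor is not $z$, so a move makes that predecessor the last letter of the bottom row. Then $\Gamma(x)=\infty$. By Lemma 7, the rank of the mirror of this permutation is the weight of the chosen cycle.

So every part of $\lambda'$ occurs as a rank in the mirror of $E$. Mirroring is an involution on the set of extended classes, so the same is true of $E$. By (a) and Lemma 7, an extended class therefore contains exactly one Rauzy class for each value $r$ in $\lambda'$. This gives (c). ∎

## 6. Proof of Corollary 2

Let $x$ be a descent of an irreducible $\sigma$. We claim that $\sigma-x$ is irreducible, that it has the same first letters, sign and hyperellipticity as $\sigma$, and that $\gamma_{\sigma-x}$ is the restriction of $\gamma_\sigma$.

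Suppose first that $x$ follows the same letter $c$ in both rows. Proper prefixes of the rows of $\sigma-x$ with equal letter sets would give such prefixes for $\sigma$, so $\sigma-x$ is irreducible. Deleting $x$ restricts $\Gamma$, by §2.2. The letters $x$ and $c$ are not inverted, and they are inverted with the same other letters. So one can always take $S_x=S_c$, and hyperellipticity is unchanged. Also $q(I+x+c)=q(I)$ for all $I$, so $A(\sigma)=2A(\sigma-x)$.

If $x$ is a special descent, the move (1) turns $\sigma$ into a permutation $\sigma'$ in which $x$ follows $y$ in both rows. The same move turns $\sigma-x$ into $\sigma'-x$. The claim follows from the first case and Lemma 7.

Thus $\operatorname{prim}$ removes the parts 1 from $\lambda$ and changes no other invariant. Part (a) and the first paragraph of (c) now follow from Theorem 1, together with the fact that an extended class contains every possible rank.

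By Theorem 1(b), the primitive hyperelliptic Rauzy classes are the class of size 2, one class with $r>1$ for each $n\ge4$, and one with $r=1$ for each $n\ge5$. The permutations defining $\mathrm{Id}_n$ and $\mathrm{Id}'_n$ in these ranges are $\sigma[n-2]$ and $\sigma[n-3,1]$. By Lemma 10 they represent these classes, and their invariants are:

| class | $(\lambda,r)$, $n$ even | $(\lambda,r)$, $n$ odd | sign |
|---|---|---|---|
| $\mathrm{Id}_n$ | $(\varnothing,\ n-1)$ | $(\{\frac{n-1}2\},\ \frac{n-1}2)$ | $-\operatorname{sgn}F(n-2)$ |
| $\mathrm{Id}'_n$ | $(\{\frac{n-2}2,\frac{n-2}2\},\ 1)$ | $(\{n-2\},\ 1)$ | $-\operatorname{sgn}F(n-3)$ |

Of these, only the $\mathrm{Id}_n$ have no part 1 in $\lambda'$. Each is a whole extended class, since all parts of its $\lambda'$ are equal.

Finally, the type of a primitive Rauzy class has sum $n-1$ or $n-2$, and that of a primitive extended class has sum $n-1$. The five types in the first two rows of the table in Theorem 1 have sum at most 6. So they do not occur for $n\ge9$ in the first case, or for $n\ge8$ in the second. For smaller $n$, the admissible types that are not small are $(5)$, $(3,3)$, $(2,4)$, $(2,2,3)$ and $(7)$, and the same table gives the stated lists. ∎

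## References

[AA] P. Apisa and J. Aygun, *Components of strata of k-differentials and their orbit closures*, arXiv:2604.26177 (2026).

[B1] C. Boissy, *Classification of Rauzy classes in the moduli space of Abelian and quadratic differentials*, Discrete Contin. Dyn. Syst. 32 (2012); arXiv:0904.3826.

[B2] C. Boissy, *Labeled Rauzy classes and framed translation surfaces*, Ann. Inst. Fourier 63 (2013); arXiv:1010.5719.

[CR] R. X. F. Chen and C. M. Reidys, *Plane permutations and applications to a result of Zagier–Stanley and distances of permutations*, SIAM J. Discrete Math. 30 (2016).

[D] Q. De Mourgues, *A combinatorial approach to Rauzy-type dynamics II: the labelling method and a second proof of the KZB classification theorem*, arXiv:1801.05973 (2018).

[DS] Q. De Mourgues and A. Sportiello, *A combinatorial approach to Rauzy-type dynamics I: permutations and the Kontsevich–Zorich–Boissy classification theorem*, arXiv:1705.01641 (2017).

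[F] J. Fickenscher, *A combinatorial proof of the Kontsevich–Zorich–Boissy classification of Rauzy classes*, Discrete Contin. Dyn. Syst. 36 (2016); arXiv:1212.6742.

[GHZ] R. Gargiulo, P. Herringer and R. Zeier, *From Pauli strings to quantum dynamics: a unified characterization*, arXiv:2606.09773 (2026).

[KZ] M. Kontsevich and A. Zorich, *Connected components of the moduli spaces of Abelian differentials with prescribed singularities*, Invent. Math. 153 (2003), 631–678.

[R] G. Rauzy, *Échanges d'intervalles et transformations induites*, Acta Arith. 34 (1979), 315–328.

[S] A. Seven, *Orbits of groups generated by transvections over* $\mathbb F_2$, arXiv:math/0303098.

[V] W. A. Veech, *Gauss measures for transformations on the space of interval exchange maps*, Ann. of Math. 115 (1982), 201–242.
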